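\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Ultraviolet fixed points of a multitrace deformation of ABJM theory at all 't~Hooft couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supergravity in $AdS_4$ with the scalar boundary condition $\beta=-h\alpha^2$ has big crunch solutions, which are dual to a triple trace deformation of ABJM theory. Craps, Hertog and Turok found a perturbative UV fixed point for such a deformation at zero 't~Hooft coupling. We treat all non-zero 't~Hooft couplings, including the supergravity regime in which the crunch solutions are valid. We construct a $\mathbb{Z}_3$-symmetric triple trace potential that implements the boundary condition and whose leading beta functions do not depend on the 't~Hooft coupling. We show analytically that it flows to a UV fixed point for every value of $h$. Below a critical value of $|h|$, the fixed point is $SU(4)$ invariant. Above it, the $1/c_T$ term in the beta function balances a $1/c_T^2$ term. This gives a weakly coupled fixed point with $|h|\sim c_T^{1/4}$ and an anomalous dimension of order $c_T^{-1/2}$.
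\end{abstract}

\section{Introduction and summary}

Hertog and Horowitz \cite{HH} showed that smooth initial data in $AdS_4$ supergravity can evolve to a big crunch if a scalar obeys the AdS-invariant boundary condition $\beta=-h\alpha^2$. In the dual theory this condition adds a marginal triple trace potential that is unbounded below. The crunch probes large field values, so one needs to know whether the deformed theory makes sense at arbitrarily short distances. This was questioned in \cite{EGPR}.

Craps, Hertog and Turok \cite{CHT} studied the question in ABJM theory \cite{ABJM}. At zero 't~Hooft coupling their deformation reduces to a vector model. They computed its beta functions and found, by numerical integration, that it flows to a perturbative UV fixed point. At zero coupling, however, the bulk is stringy, while the crunch solutions are valid at large coupling. Later work examined brane potentials \cite{BC} and the dynamics of the vector model \cite{ST}. The general form of triple trace beta functions has also been clarified \cite{AGK,AJM,AFM}: at the first non-trivial order they are cubic polynomials, whose coefficients usually depend on the 't~Hooft coupling in an unknown way. We are not aware of a determination of the UV endpoint of the flow in the supergravity regime.

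In this paper we give a deformation for which the endpoint can be found at every non-zero 't~Hooft coupling. The bulk solution fixes only the gradient of the potential along one line in the space of the fifteen operators of dimension one. We extend the potential off this line as a \emph{harmonic} function. For harmonic potentials the unknown coefficients drop out, and the leading beta functions depend only on the central charge $c_T$. The pure cube $\cO^3$ used in \cite{CHT} is replaced by $\Re Z^3$, with $\Re Z\propto\cO$, together with terms that vanish on the line.

We find that for every real $h$, at large $N$, the couplings stay in the perturbative domain at all higher scales and converge to a fixed point. There is a critical value $h_*$, between $0.09$ and $0.25$, which separates three cases:
\begin{itemize}
\item For $|h|<h_*$, the flow ends at an $SU(4)$-invariant fixed point. There the triple trace operator has dimension $3-576/(\pi^2c_T)$.
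\item For $|h|=h_*$, it ends at a saddle point.
\item For $|h|>h_*$, the coupling first grows as a power of the scale. A term of order $1/c_T^2$ then stops it at $h^4=3c_T/2048$, where it is still weak.
\end{itemize}
The same family of potentials covers the other two single-scalar truncations mentioned in \cite{CHT}, again for all $h$.

As in \cite{CHT}, these are statements about perturbative beta functions at the leading non-trivial order in $1/N$. We do not follow the trajectory of the pure cube. As we explain in section~\ref{sec:def}, it does not preserve the bulk truncation of \cite{CHT}.

Section~\ref{sec:bulk} recalls the bulk models, and section~\ref{sec:abjm} lists the properties of ABJM theory that we use. Section~\ref{sec:def} defines the deformation, derives its beta functions and determines the flow.

\section{AdS cosmology}\label{sec:bulk}

Fifteen of the scalars of ${\cal N}=8$ gauged supergravity survive every $\mathbb{Z}_k$ quotient and are dual to operators of dimension one. They form a traceless Hermitian $4\times4$ matrix $\varphi_at_a$, with $\Tr\,t_at_b=\delta_{ab}$. The three diagonal components give a consistent truncation \cite{DL},
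\begin{equation}
S=\frac1{8\pi G}\int d^4x\sqrt{g}\Big[\frac12R+\sum_{i=1}^3\Big(-\frac12(\nabla\varphi_i)^2+\cosh\sqrt2\varphi_i\Big)\Big],
\end{equation}
where the AdS radius is one. This can be truncated further to a single field $\varphi$ along any of the directions
\begin{equation}\label{dirs}
\begin{gathered}
e_{\rm I}=\tfrac1{\sqrt2}\,{\rm diag}(1,-1,0,0),\qquad
e_{\rm II}=\tfrac12\,{\rm diag}(1,-1,1,-1),\\
e_{\rm III}=\tfrac1{\sqrt{12}}\,{\rm diag}(3,-1,-1,-1).
\end{gathered}
\end{equation}
The first is the model of \cite{CHT}, with potential $-1-2\cosh\varphi$. The second is that of \cite{HH}, and the third that of \cite{dHPP}.

Near the boundary, $\varphi_a\sim\alpha_a/r+\beta_a/r^2$. A boundary potential ${\cal W}(\alpha)$ imposes $\beta_a=\partial{\cal W}/\partial\alpha_a$ \cite{multi}. A single-field solution with $\beta=-h\alpha^2$ therefore satisfies the boundary conditions of all fifteen scalars precisely when
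\begin{equation}\label{bc}
\nabla{\cal W}(\alpha e)=-h\alpha^2e .
\end{equation}
All cubic potentials obeying \eqref{bc} have the same single-field crunch solutions. They can differ in their running, and we will use this freedom.

\section{ABJM theory}\label{sec:abjm}

We consider the $U(N)_k\times U(N)_{-k}$ theory at large $N$, with $\lambda=N/k$ fixed and non-zero. The operators dual to $\varphi_a$ are $\cO_a\propto\Tr(Y^\dagger t_aY)$, in the $\mathbf{15}$ of $SU(4)$. They are the lowest components of the stress tensor multiplet. We normalize $c_T$ to one for a free real scalar and define
\begin{equation}
n=\frac{c_T}{16}.
\end{equation}
Then $n\simeq N^2$ at weak coupling and $n=2/(\pi G)$ in supergravity \cite{FPPW}. We use three properties of the undeformed theory.

(i) The two- and three-point functions are
\begin{equation}\label{23}
\begin{gathered}
\langle\cO_a\cO_b\rangle=\frac{\delta_{ab}}{x_{12}^2},\qquad
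\langle\cO_a\cO_b\cO_c\rangle=\frac{C_{abc}}{|x_{12}||x_{23}||x_{13}|},\\
C_{abc}=\frac{d_{abc}}{\sqrt n},\qquad d_{abc}=\Tr\,t_a\{t_b,t_c\}.
\end{gathered}
\end{equation}
Superconformal Ward identities make $\sqrt{c_T}\,C_{abc}$ the same in all ${\cal N}=6$ theories, up to the sign convention for $\cO_a$ \cite{FPPW,BCJP}. One can thus evaluate it in $n$ copies of the free theory, where $c_T=16n$ and $\cO_a=Y^\dagger t_aY/\sqrt n$. This gives \eqref{23}.

(ii) Every long multiplet in the product $\cO\times\cO$ has a primary that is an $SU(4)$ singlet, with dimension $\Delta>\ell+1$. Apart from the identity and the $\cO_a$, the only operator in this product with $\Delta\le1$ that is allowed by supersymmetry is the primary of a multiplet of conserved higher spin currents. Both statements are from \cite{BCJP}, section~2.2.

(iii) We make the standard large $N$ assumptions. Connected $j$-point functions of normalized single trace operators are $O(n^{1-j/2})$, and there is no higher spin symmetry at $N=\infty$ when $\lambda\ne0$. The latter means that the lightest singlet, $\Tr\,Y^AY_A^\dagger$, has dimension strictly above one. This is known at weak coupling \cite{MZ}, and at strong coupling from the supergravity spectrum.

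Two consequences will be needed. First, the only operators with $\Delta\le1$ in $\cO\times\cO$ are the identity and the $\cO_a$. Second, a non-singlet operator in $\cO\times\cO$ that belongs to a long multiplet lies at least two supercharges above the primary. Its dimension therefore exceeds two by an amount that stays finite at large $N$. Hence \emph{among the scalars of dimension $2+O(1/n)$ in $\cO\times\cO$, only singlets can have an anomalous dimension.}

\section{A harmonic triple trace deformation of ABJM theory}\label{sec:def}

We add $\int d^3x\,V$ to the Euclidean action, with
\begin{equation}\label{V}
V=\frac{W(\cO)}{6\pi^3\sqrt n},\qquad W=w_{abc}\cO_a\cO_b\cO_c,
\end{equation}
and we write $D=d_{abc}\cO_a\cO_b\cO_c$. Relevant couplings are tuned to zero throughout.

Let us first find the bulk boundary condition. The star-triangle identity
\begin{equation}\label{star}
\int\frac{d^3x}{(x-x_1)^2(x-x_2)^2(x-x_3)^2}=\frac{\pi^3}{|x_{12}||x_{23}||x_{13}|}
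\end{equation}
shows that \eqref{V} changes $d_{abc}$ in \eqref{23} to $d_{abc}-w_{abc}$. So the undeformed three-point function acts as a vertex with $W=-D$. The bulk action has no cubic scalar coupling. Freedman, Pilch, Pufu and Warner \cite{FPPW} showed that this vertex is supplied by a boundary term, which supersymmetry requires. The total boundary potential is therefore $(W-D)/(6\pi^3\sqrt n)$.

The bulk action carries the factor $1/(8\pi G)=n/16$, so the propagator of $\alpha$ is $16/(np)$. That of $\cO$ is $2\pi^2/p$, which gives $\cO_a=\pi\sqrt{n/8}\,\alpha_a$. Dividing the boundary potential by $n/16$, we obtain
\begin{equation}\label{dict}
{\cal W}(\alpha)=\frac{W(\alpha)-D(\alpha)}{6\sqrt2}.
\end{equation}

Now write $4\times4$ matrices as tensor products of Pauli matrices. Let $y$, $\Re Z_\pm$ and $\Im Z_\pm$ be the components of $\cO$ along
\begin{equation}
\frac{\sigma_3\otimes1}{2},\qquad
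\frac{(1\pm\sigma_3)\otimes\sigma_3}{2\sqrt2},\qquad
\frac{(1\pm\sigma_3)\otimes\sigma_1}{2\sqrt2},
\end{equation}
respectively. The operator $\Re Z_+\propto\Tr(Y^1Y_1^\dagger-Y^2Y_2^\dagger)$ is the one used in \cite{CHT}, and it points along $e_{\rm I}$. The cubic $D$ contains the term $3y|Z_+|^2$. For the pure cube $W\propto(\Re Z_+)^3$, \eqref{dict} then gives $\beta_y=-\alpha^2/(2\sqrt2)$, which violates \eqref{bc}. The boundary term of \cite{FPPW} must be compensated if the truncation is to survive.

We take, at a reference scale $\mu_0$,
\begin{equation}\label{init}
W=D-fP,\qquad P=\Re\big(Z_+^3+Z_-^3\big).
\end{equation}
Then ${\cal W}=-fP/(6\sqrt2)$, and \eqref{bc} holds along $e_{\rm I}$ with
\begin{equation}
h=\frac{f}{2\sqrt2}.
\end{equation}
We use this relation to define $h$ at all $\lambda$. Since $D$ vanishes along $e_{\rm I}$, the potential on that line is $W=-f(\Re Z_+)^3$, as in \cite{CHT}. Both $D$ and $P$ are harmonic functions of the $\cO_a$.

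\subsection{Harmonic potentials at order $1/c_T$}\label{sub:one}

We derive the beta function for any harmonic $W$. Its cubic form is of the kind found for Chern--Simons vector models in \cite{AJM,AFM}. What matters here is that harmonicity removes all dependence on $\lambda$.

Let $\Gamma_0[\phi]$ be the effective action for $\phi_a=\langle\cO_a\rangle$ in the undeformed theory. Let $J$ be the source that produces $\phi$, and ${\cal G}$ the connected two-point function in the presence of $J$. For $\phi\sim\sqrt n$ we have $V''=O(1)$ and $V'''=O(n^{-1/2})$. Expand $V(\cO)$ around $\phi$ and absorb the linear term in the source. By (iii), the remaining average is Gaussian up to corrections of order $1/n$, so
\begin{equation}\label{gamma}
\Gamma[\phi]=\Gamma_0[\phi]+\int V(\phi)+\frac12\Tr\ln\big(1+{\cal G}V''\big)+O(1/n).
\end{equation}
The functional $\Gamma_0$ is finite. The divergences of the last term are determined by ${\cal G}$ at large momentum $p$, that is, by the operator product $\cO\times\cO$. An operator of dimension $\Delta$ contributes to ${\cal G}$ at order $p^{-1-\Delta}$. The term $\Tr({\cal G}V'')^j$ is thus logarithmically divergent when the dimensions of its $j$ operators add up to $3-j$. Terms with one derivative acting on the background drop out by rotational invariance. There are three cases.

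For $j=3$, all three operators are the identity. For $j=2$, one is the identity and the other is an $\cO_c$.

For $j=1$, we need a scalar of dimension two. It appears in the operator product at order $|x|^0$. A constant has no Fourier transform at large $p$, so only a term $\ln|x|$ can contribute. Such a term comes from expanding an anomalous dimension in $1/n$, and by section~\ref{sec:abjm} it is a singlet. It is then proportional to $\delta_{ab}$ and multiplies $\tr V''=0$.

The source $J$ also has dimension two, and could appear at order $|x|^0$ as well. Its coefficient is fixed by \eqref{23} and the convergent integral
\begin{equation}
\int d^3x'\Big(\frac1{|x'||x'-x|}-\frac1{x'^2}\Big)=-2\pi|x| ,
\end{equation}
which contains no logarithm. So $j=1$ contributes nothing, and $\cO_a$ has no anomalous dimension at this order.

It is therefore enough to keep
\begin{equation}
{\cal G}_{ab}(p)=\frac{2\pi^2}{p}\,\delta_{ab}+\frac{4\pi}{p^2}\,(C\phi)_{ab},\qquad (C\phi)_{ab}=C_{abc}\phi_c .
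\end{equation}
With $\int d^3p/(2\pi p)^3=\ln(\Lambda/\mu)/2\pi^2$, the divergence of \eqref{gamma} is
\begin{equation}
\ln\frac\Lambda\mu\int d^3x\Big[-2\pi\,\tr\big(C\phi\,V''^2\big)+\frac{2\pi^4}3\,\tr\,V''^3\Big].
\end{equation}
The bracket equals $-\mu\,dV/d\mu$. Define
\begin{equation}
\tau=\frac{4}{\pi^2n}\ln\frac\mu{\mu_0},\qquad L_{ab}=d_{abc}\cO_c,\qquad M_{ab}=w_{abc}\cO_c,
\end{equation}
and let a dot denote $d/d\tau$. The result is
\begin{equation}\label{beta}
\dot W=3\,\tr(LM^2)-\tr M^3 .
\end{equation}

As a check, the same steps apply to a free vector model, where no logarithm appears in the operator product. For the $O(N)$ model, $C=\sqrt{8/N}$, and the potential $\lambda_6(\vec\phi^{\,2})^3/6N^2$ corresponds to $w=\lambda_6d/64$. Then \eqref{beta} becomes
\begin{equation}
\mu\frac{d\lambda_6}{d\mu}=\frac3{2\pi^2N}\Big(\lambda_6^2-\frac{\lambda_6^3}{192}\Big),
\end{equation}
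in agreement with \cite{Pis,CHT}. The last term of \eqref{beta} also agrees with the beta function for cubic couplings on the boundary of a free scalar \cite{GK}.

\subsection{The five-coupling flow}\label{sub:five}

Choose the basis $t_a=\frac12\sigma_\mu\otimes\sigma_\nu$. Any two basis elements commute or anticommute. They form fifteen commuting triples, which we call lines, and each element lies on three lines. (This is the well-known geometry of two-qubit Pauli operators.) The tensor $d_{abc}$ equals $\pm1$ on a line and vanishes otherwise. Thus $D$ is a sum of fifteen terms $\pm6\,\cO_a\cO_b\cO_c$.

Let $E$ be the span of $1\otimes\sigma_{1,3}$ and $\sigma_3\otimes\sigma_{1,3}$, whose coordinates are $Z_\pm$. We split $D=D_0+D_1+D_2+D_3$ as follows. The two lines through $y$ that meet $E$ give
\begin{equation}
D_0=3y\big(|Z_+|^2-|Z_-|^2\big).
\end{equation}
The third line through $y$ gives $D_1$. The eight other lines that meet $E$ give $D_2$, and the remaining four give $D_3$. We claim that \eqref{beta} closes on the harmonic potentials
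\begin{equation}\label{family}
W=\sum_{i=0}^3\xi_iD_i-fP .
\end{equation}

Write $M=K-fQ$, where $K$ comes from the sum in \eqref{family}. The matrix $Q$ is supported on $E$, and consists of the two blocks
\begin{equation}
Q_\pm=\begin{pmatrix}\Re Z_\pm&-\Im Z_\pm\\-\Im Z_\pm&-\Re Z_\pm\end{pmatrix},\qquad
Q_\pm^2=|Z_\pm|^2,\qquad \tr\,Q_\pm=\tr\,Q_\pm^3=0 .
\end{equation}
We need three further traces.

First, $K_{ab}$ is non-zero only if $t_a$ and $t_b$ are distinct and commute. Three distinct, mutually commuting basis elements always form a line, since $SU(4)$ has rank three. So only single lines contribute to $\tr K^3$, and
\begin{equation}
\tr K^3=\sum_i\xi_i^3D_i .
\end{equation}

Second, the restriction of $K$ to $E$ is $\pm\xi_0y$ times the identity on the two blocks. Hence
\begin{equation}
\tr\,KQ^2=\tfrac23\,\xi_0D_0 .
\end{equation}

Third, in $\tr\,K^2Q=\sum Q_{ab}K_{bc}K_{ca}$ the indices $a,b$ lie in the same block of $E$. The value $c=y$ contributes $\xi_0^2P$. The values $c\in E$ contribute $\xi_0^2y^2\,\tr\,Q=0$. The elements $1\otimes\sigma_2$ and $\sigma_3\otimes\sigma_2$ anticommute with $E$ and do not contribute. The other eight values of $c$ span the block off-diagonal matrices. If $U$ is the block off-diagonal part of $\cO_at_a$, they contribute
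\begin{equation}
\xi_2^2\sum_{a,b}Q_{ab}\,\Tr\big(\{t_a,U\}\{t_b,U\}\big).
\end{equation}
Within one block, $t_aUt_b=0$ and $\{t_a,t_b\}\propto\delta_{ab}$. The trace is therefore proportional to $\delta_{ab}$, and this term vanishes too. Thus $\tr\,K^2Q=\xi_0^2P$.

Adding the pieces,
\begin{equation}
\tr M^3=\sum_i\xi_i^3D_i+2f^2\xi_0D_0-3f\xi_0^2P .
\end{equation}
Since $L=\sum_i\partial M/\partial\xi_i$, the term $3\,\tr(LM^2)$ is obtained by applying $\sum_i\partial/\partial\xi_i$ to this expression. This proves the claim. With $z=\xi_0-1$, the flow is
\begin{equation}\label{one}
\begin{gathered}
\dot\xi_i=\xi_i^2(3-\xi_i)\quad(i=1,2,3),\\
\dot z=(1+z)^2(2-z)-2f^2z,\qquad \dot f=3f(1-z^2).
\end{gathered}
\end{equation}

No other cubic coupling of the $\cO_a$ is generated at any order. To see this, note that \eqref{family} is invariant under the $U(1)$ generated by $\sigma_3\otimes1$ and under the exchange of the two blocks. It is also invariant under the subgroup of each block's $SU(2)$ that acts on its triplet as the dihedral group preserving $\Re Z_\pm^3$. Each triplet splits into a doublet and a non-trivial singlet of this group. The invariants of one block are then two of type $y\times({\rm triplet})^2$, two of type ${\rm triplet}\times U^2$, and $\Re Z^3$. The exchange relates the two blocks and forbids $y^3$ and $y\,\Tr\,U^2$. This leaves the five terms in \eqref{family}.

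\subsection{The term of order $1/c_T^2$}\label{sub:two}

There is no $f^3$ term in \eqref{one}. This is the familiar vanishing of the triangle graph in the three-state Potts model \cite{Potts}. As a result, $f$ can grow until higher orders matter. We now find the terms that are needed in the range $|f|\lesssim n^{1/4}$, with the $\xi_i$ of order one.

The expansion of $\Gamma$ is built from the vertices \eqref{V} and the connected correlators of the undeformed theory. By (iii), a $j$-point correlator has the same weight as $j-2$ cubic vertices. A graph with three legs and $l$ loops has the weight of $2l+1$ cubic vertices, where a $1/n$ correction to a correlator counts as a loop. Its contribution to $\dot W$ is therefore
\begin{equation}
O\big(f^m\,n^{1-l}\big),\qquad m\le2l+1 .
\end{equation}
The rotation $Z_\pm\to-Z_\pm$ reverses $f$ and preserves the $D_i$. So $m$ is odd in $\dot f$ and even in $\dot\xi_i$. In our range, all corrections to $\dot\xi_i$ and to $\dot f/f$ are then $O(n^{-1/2})$, with two exceptions: $l=2$ with $m=4$, and $l=2$ with $m=5$. Neither includes a renormalization of $\cO_a$. Such a self-energy graph would consist of $f$ vertices alone, and these give local divergences, while the kinetic term is non-local.

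For $m=4$, the fifth vertex is either a $\xi_iD_i$ or a three-point function, which by \eqref{star} acts as the vertex $-D$. At least two of its legs end on $f$ vertices, so it must be $(\xi_0-1)D_0$, with the $y$ leg external. The graph contributes a multiple of $zf^4/n$ to $\dot z$, and nothing to the other equations. Compared with the term $-2f^2z$ in \eqref{one}, this is again a correction of order $n^{-1/2}$.

For $m=5$, only the propagator $1/x^2$ enters, so the graph is independent of $\lambda$. The two blocks decouple. Take $V=\frac g6\,\Re Z^3=\frac16g_{abc}\phi_a\phi_b\phi_c$, so that $V''=gQ$. The two-loop term in $\Gamma$ is
\begin{equation}
-\frac1{12}\,g_{abc}\,g_{a'b'c'}\int d^3x\,d^3x'\;{\cal P}_{aa'}{\cal P}_{bb'}{\cal P}_{cc'},
\end{equation}
where ${\cal P}$ is the propagator in the background $\phi$. We need three insertions of $-V''$ on its three lines. Because $Q^2\propto1$, $\tr\,Q=0$ and $g_{abc}g_{a'bc}\propto\delta_{aa'}$, graphs with two or three insertions on one line vanish. For one insertion on each line we use
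\begin{equation}
\int\frac{d^3x'}{x'^2(x-x')^2}=\frac{\pi^3}{|x|},\qquad
g_{abc}\,g_{a'b'c'}Q_{aa'}Q_{bb'}Q_{cc'}=4g^2\,\Re Z^3 .
\end{equation}
The second identity follows by diagonalizing $Q$ at $\Im Z=0$, where $g_{111}=-g_{122}=g$. The contribution to the potential is
\begin{equation}
\frac{g^5}{3}\,\Re Z^3\int d^3x\,\frac{\pi^9}{|x|^3}=\frac{\Re Z^3}{6}\;8\pi^{10}g^5\ln\frac\Lambda\mu .
\end{equation}
This adds $-8\pi^{10}g^5$ to $\mu\,dg/d\mu$. With $g=-f/(\pi^3\sqrt n)$, it adds $-2f^5/n$ to $\dot f$.

Throughout the range $|f|\lesssim n^{1/4}$, the leading equations for $z$ and $f$ are therefore
\begin{equation}\label{flow}
\dot z=F(z)-2f^2z,\qquad \dot f=f\Big[3(1-z^2)-\frac{2f^4}n\Big],
\end{equation}
where $F(z)=(1+z)^2(2-z)$. The equations for $\xi_{1,2,3}$ are unchanged.

\subsection{The ultraviolet fixed points}\label{sub:fp}

The initial condition \eqref{init} is $\xi_{1,2,3}=1$, $z=0$ and $f=2\sqrt2\,h$. By \eqref{one}, $\xi_{1,2,3}\to3$. By symmetry we may take $f\ge0$. Fix $h$, and take $n$ large enough that $f<f_{\max}=(3n/2)^{1/4}$.

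The flow \eqref{flow} cannot leave the rectangle $0\le z\le2$, $0\le f\le f_{\max}$. Indeed, $\dot z=2$ at $z=0$, $\dot z\le0$ at $z=2$, $\dot f=0$ at $f=0$, and $\dot f\le0$ at $f=f_{\max}$. In the rectangle the normalized coupling obeys $|\pi^3g|\le(24/c_T)^{1/4}$, so the expansion of section~\ref{sub:two} applies at all scales.

The flow is a gradient flow:
\begin{equation}
3\dot z=\partial_zA,\qquad 2\dot f=\partial_fA,\qquad
A=3\int_0^zF(z')\,dz'+3f^2(1-z^2)-\frac{2f^6}{3n}.
\end{equation}
We now show that there are just three fixed points in the rectangle. It follows that every trajectory converges to one of them.

The only fixed point with $f=0$ has $z=2$. For $f>0$ we need $f^2=F/2z$ and $f^4=\frac32n(1-z^2)$, that is,
\begin{equation}
\frac{(1+z)^3(2-z)^2}{z^2(1-z)}=6n,\qquad 0<z<1 .
\end{equation}
The left side diverges monotonically at both ends of the interval, as $4/z^2$ and $8/(1-z)$, and is continuous in between. For large $n$ there are exactly two solutions. The Jacobian of \eqref{flow} is
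\begin{equation}\label{jac}
\begin{pmatrix}3(1-z^2)-2f^2&-4fz\\-6fz&3(1-z^2)-10f^4/n\end{pmatrix}.
\end{equation}
To leading order in $n$, the fixed points and the eigenvalues of \eqref{jac} are
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 & z & f & \text{eigenvalues}\\ \hline
{\rm a} & 2 & 0 & -9,\ -9\\
{\rm b} & 1 & \sqrt2 & -2\pm2\sqrt{13}\\
{\rm c} & (2/3n)^{1/2} & (3n/2)^{1/4} & -12,\ -\sqrt{6n}
\end{array}
\end{equation}
So a and c attract towards the UV, and b is a saddle. The stable direction at b has positive slope in the $(z,f)$ plane.

It remains to find which fixed point is reached. Say that $(z,f)$ lies below $(\tilde z,\tilde f)$ if $z\ge\tilde z$ and $f\le\tilde f$. The off-diagonal entries of \eqref{jac} are non-positive in the rectangle. By the Kamke comparison theorem \cite{Smith}, the flow then preserves this order. Near b the stable curve has positive slope, so no two of its points are ordered. Two distinct ordered trajectories therefore cannot both converge to b. In particular, at most one point of the segment $z=0$ does.

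The endpoint $f=0$ of this segment flows to a. The endpoint $f=f_{\max}$ lies above c, which lies above a and b, so it flows to c. The basins of a and c are open and disjoint. Hence exactly one point $f_*$ of the segment flows to b. All points with $f<f_*$ flow to a, and all points with $f>f_*$ flow to c. These are the three cases stated in the introduction, with $h_*=f_*/(2\sqrt2)$.

We can bound $f_*$ in the limit $n\to\infty$. The critical trajectory cannot meet the line $z=1$, every point of which is ordered with respect to b. So it has $z<1$, and $f$ increases to $\sqrt2$. This gives $(1-z)(z^2+z+2)=F-4z\le\dot z\le F$, and hence
\begin{equation}
\frac{F'(z)}{F(z)}\le\frac{d\ln f}{dz}\le\frac{3(1+z)}{z^2+z+2}<\frac53 .
\end{equation}
Integrating from $z=0$ to $z=1$ gives $\ln2<\ln(\sqrt2/f_*)<5/3$, or
\begin{equation}
0.09<\tfrac12e^{-5/3}<h_*<\tfrac14 .
\end{equation}

The omitted terms of order $n^{-1/2}$ only displace this picture slightly, because all three fixed points are hyperbolic. This remains true during the long approach to c. The flow enters the region $0\le z\le\frac12$, $f\ge3$, whose boundaries are crossed inwards with a margin of order one. There $z$ relaxes to $O(1/f^2)$, and $f^4$ approaches $3n/2$.

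An eigenvalue $\nu$ in \eqref{table} corresponds to an operator of dimension $3+64\nu/(\pi^2c_T)$. The couplings $\xi_{1,2,3}$ have $\nu=-9$ at every fixed point. At a, the potential is $W=3D$, so $SU(4)$ is restored, and all five operators have
\begin{equation}
\Delta=3-\frac{576}{\pi^2c_T}.
\end{equation}
At c we have $h^4=3c_T/2048$, and the operators that change $f$ and $z$ have
\begin{equation}
\Delta_f=3-\frac{768}{\pi^2c_T},\qquad \Delta_z=3-\frac{16\sqrt6}{\pi^2\sqrt{c_T}} .
\end{equation}
None of these results depends on the 't~Hooft coupling, except through $c_T$. The fixed point c arises from a balance between two loop orders, in the manner of \cite{BZ}.

\subsection{Comments}

The other truncations in \eqref{dirs} require no new computation. Along $e_{\rm II}$ we have $Z_+=Z_-=\alpha/\sqrt2$, and \eqref{init} satisfies \eqref{bc} with $h=f/4$. So the original solutions of \cite{HH} are covered for all $h$. Along $e_{\rm III}$, the potential $W=\xi D$ satisfies \eqref{bc} with $h=(1-\xi)/\sqrt6$, and $\dot\xi=\xi^2(3-\xi)$. It is asymptotically free for $\xi<0$ and flows to a for $\xi>0$.

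The condition \eqref{bc} is imposed at the scale $\mu_0$. The subsequent running is of order $1/c_T$ per e-fold and is invisible in classical supergravity. For $|h|>h_*$, the coupling $z$ returns to zero in the UV, up to $O(c_T^{-1/2})$. In all cases the running potential remains a non-zero odd function, so the running does not remove its unboundedness.

Harmonicity is essential. For other potentials the term $j=1$ of section~\ref{sub:one} survives, and is proportional to the anomalous dimension of the singlet $\cO_a\cO_a$. This is non-zero in supergravity \cite{Zhou}. The pure cube of \cite{CHT} therefore has a beta function with a term linear in the coupling. Moreover, the fixed point found in \cite{CHT} involves $\Tr\,Y^AY_A^\dagger$, whose dimension exceeds one for $\lambda\neq0$. The fixed points in \eqref{table} are not continuations of it, and the limits $N\to\infty$ and $\lambda\to0$ do not commute for the UV behavior.

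Finally, we have shown that a and c are attractive only among the couplings allowed by the symmetry of \eqref{family}. Higher orders in $1/N$ may also generate marginal single and double trace operators, so we do not claim that the fixed points are exact at finite $N$. Non-perturbative instabilities, such as those of \cite{BMB,dHPP}, are expected and are not addressed here.

\end{document}
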